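\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setenumerate[1]{label=(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Ccal{\mathcal{C}}
\def\Ncal{\mathcal{N}}
\def\d{\mathrm{d}}

\title[Waves in critical multistage epidemics]{Periodic waves and failure of herd immunity in critical multistage epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stochastic SIR epidemic among $n$ individuals in which the stage of the disease is inherited upon infection and performs a symmetric random walk. Each step multiplies the infection rate by $e^{\pm\sigma}$, where $n^{-1/2}\ll\sigma\ll1/\log n$. We prove that an epidemic that takes off from criticality consists of a periodic train of waves, whose size and period we compute. The number of individuals who escape infection is at most a fixed power of $1/\sigma$, however large $n$ is. In contrast, a slightly supercritical epidemic dies out after one wave and infects a vanishing fraction of the population.
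\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{A multistage model with selection}

In the epidemic model of Antal and Krapivsky~\cite{AK}, every infective carries a stage, which changes over time and is passed on to those it infects. Simatos~\cite{Sim} found the critical scaling limits of this model when there are finitely many stages, all with nearly the same rates. He also suggested reading the stage as a record of mutations.

Mutations matter chiefly because they change transmissibility, and Britton et al.~\cite{BHL} list the evolution of transmission rates among the challenges for stochastic epidemic theory. We therefore let the stage $k\in\Z$ perform a symmetric random walk, and give stage $k$ the infection rate $e^{\sigma k}$. Infectives are removed at rate one and immunity is permanent. Mutations have no preferred direction, so any gain in transmissibility comes from the competition of the stages for the same susceptibles. The question is whether this selection can keep pace with the depletion of susceptibles, and how large the outbreak then is.

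\subsection*{Scaling limits}

For $\sigma=0$ this is the critical SIR epidemic. An initial group of about $n^{1/3}$ infectives causes an outbreak of order $n^{2/3}$, see Martin-L\"of~\cite{ML} and Aldous~\cite{Ald}. With $K$ stages the order becomes $n^{(K+1)/(K+2)}$~\cite{Sim}. In all these cases depletion ends the epidemic when a vanishing fraction of the population has been infected.

Evolving transmissibility has been studied through simulations and deterministic approximations. Zhang et al.~\cite{Zha} found abrupt transitions. Lamata-Ot\'in et al.~\cite{LAGS}, whose reaction--diffusion model is the closest to ours, observed numerically that the epidemic peak is not monotone in the initial reproduction number. Schwarzendahl et al.~\cite{SGLL} obtained trains of waves when the mean infection rate grows at a prescribed speed. For antigenic evolution, Yan, Neher and Shraiman~\cite{YNS} described both oscillations and extinction after a first overshoot. We know of no rigorous result on the outbreak size in such a model.

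The rigorous results closest to our proofs concern populations without interaction. Harris and Harris~\cite{HH} and Berestycki et al.~\cite{BBHHR} found the front and the optimal lineages of branching Brownian motion with a position-dependent birth rate. Roberts and Schweinsberg~\cite{RS} obtained a travelling wave in an environment that moves at a prescribed speed. Champagnat et al.~\cite{CMMT}, building on~\cite{BBHHR,MBPS}, proved a general variational formula with an extinction constraint. The path calculus below comes from these works, and the description of the first growth phase is that of~\cite{BBHHR}. We need it for nearly critical branching, in an environment created by the epidemic itself, and over a number of waves that may be a power of $n$. We therefore prove the required estimates directly.

\subsection*{Presentation and discussion of the main results}

Let $L=\frac32\log(n\sigma^2)$, $\eta=(\sigma L)^{2/3}$ and $T=L/\eta$, and start with $m$ infectives. We identify three regimes.
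\begin{description}
\item[Neutral regime] if $m\sigma^{2/3}\to0$, selection cannot be detected. In particular the classical $n^{2/3}$ theory remains valid when $n\sigma^2\to0$.
\item[Critical start] if $n\sigma^2\to\infty$ and the epidemic takes off, a first wave infects about $2n\eta$ individuals at time $2T$. Waves of the same size follow at intervals $PT$, where
\begin{equation}\label{eq:P}
P=2\Big(\sqrt{3+2\sqrt3}-\sqrt3\Big)=1.6208\ldots
\end{equation}
When $\sigma$ is at least a small negative power of $n$, almost everybody is infected, although no infective has a reproduction number above $1+o(1)$ until this has happened.
\item[Slightly supercritical start] if the initial reproduction number is $e^{x\eta}$ with $x\ge2$ fixed, there is a single wave, of size $O(n\eta)=o(n)$.
\end{description}
Thus an increase of $o(1)$ in the initial reproduction number can lower the fraction infected from $1-o(1)$ to $o(1)$.

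The scalings can be understood as follows. Measure time in units of $T$ and the logarithm of the infection rate in units of $\eta$, and write $S/n=e^{-\eta h}$ for the susceptible fraction. The number of lineages that follow a path $f$ grows like $\exp(L\int(f-f'^2/2-h))$, provided this exponent never becomes negative. While $h=0$, the front is at $t^2/2$. Most infectives at time $t$ descend from lineages that left the front at time $t/2$, and their exponent is $t^3/12$. Depletion is felt when the exponent reaches $2/3$. This happens at $t=2$, when the bulk is at position $1$. An SIR wave overshoots by a factor of two, so $h$ jumps to $2$.

\subsection*{Regeneration at the front}

After this jump even the front is no longer supercritical. However, lineages that left the front a little earlier have multiplied, and they can spend this surplus to cross the unfavorable region. The best of them start a new front, which follows the original parabola with a delay $P$. The second wave is thus a copy of the first.

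The main difficulty is to iterate this picture without accumulating errors. We show that a state which is only roughly of the right shape soon becomes of the right shape to arbitrary accuracy, up to a shift in time. At that point one number, the position of the front, determines the future on our scales. This plays the role of the state space collapse of~\cite{Sim}.

\subsection*{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:analysis} gives the estimates on the rescaled process and analyzes a single wave. Section~\ref{sec:regen} proves regeneration, and Section~\ref{sec:proofs} derives the main results. Section~\ref{sec:conj} discusses what remains open. The martingale computations are in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Notation}

The parameters $\sigma>0$ and $m\ge1$ depend on $n$. An event holds with high probability if its probability tends to one. For $s>\sigma^{-2}$ let
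\[
L(s)=\tfrac32\log(s\sigma^2),\qquad \eta(s)=(\sigma L(s))^{2/3},\qquad T(s)=L(s)/\eta(s).
\]
In this section and in Section~\ref{sec:proofs}, the letters $L,\eta,T$ refer to $s=n$. The constant $P$ is given by~\eqref{eq:P}. It satisfies $P^4=48(2-P)^2$.

\subsection{Model and main results}

Let $S$ be the number of susceptibles, $a_k$ the number of infectives in stage $k\in\Z$, and $e_k$ the $k$th unit vector. The transitions are
\begin{equation}\label{eq:rates}
(S,a)\longrightarrow\begin{cases}
(S-1,\,a+e_k)&\text{at rate } e^{\sigma k}a_kS/n,\\
(S,\,a-e_k)&\text{at rate } a_k,\\
(S,\,a-e_k+e_{k\pm1})&\text{at rate } a_k/2\text{ each}.
\end{cases}
\end{equation}
Initially there are $n$ susceptibles, and $m$ infectives in some stage $k_0$. The outbreak size is $Z=n-S(\infty)$. We call $e^{\sigma k}S/n$ the reproduction number of an infective in stage $k$. Our standing assumption is
\begin{equation}\label{eq:A}
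n\sigma^2\to\infty,\qquad \sigma\log n\to0,\qquad m\sigma^{2/3}\le(n\sigma^2)^{o(1)}.
\end{equation}

\begin{theorem}[Periodic waves]\label{thm:waves}
Assume~\eqref{eq:A} and $k_0=0$. There are an absolute constant $c>0$ and events $E_n$ with
\[
\P(E_n)\ge(1-o(1))\big(1-\exp(-cm\sigma^{2/3})\big)
\]
such that, conditionally on $E_n$ and for every $t\ge0$ outside $\{2+jP:j\ge0\}$,
\[
\frac{n-S(Tt)}{n\eta}\longrightarrow 2\,\#\{j\ge0:\ 2+jP<t\}\quad\text{in probability.}
\]
\end{theorem}

In particular $\P(E_n)\to1$ if $m\sigma^{2/3}\to\infty$. From a single infective, $\P(E_n)$ is at least of order $\sigma^{2/3}$.

\begin{theorem}[Failure of herd immunity]\label{thm:size}
There are absolute constants $\Gamma<\infty$ and $\varepsilon>0$ such that the following holds in the setting of Theorem~\ref{thm:waves}, conditionally on $E_n$.
\begin{enumerate}
\item With high probability $S(\infty)\le\sigma^{-\Gamma}$, and as long as $S>\sigma^{-\Gamma}$ no infective has a reproduction number above $e^{10\eta}$.
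\item With high probability $Z\ge\min\big(n/2,\ n^{2/3}(n\sigma^2)^{1/3+\varepsilon}\big)$.
\item If $n\ge\sigma^{-\Gamma}$, then $S(Tt/\eta)/n\to e^{-2t/P}$ in probability for every $t\ge0$.
\end{enumerate}
\end{theorem}

For example, $Z/n\to1$ when $\sigma=n^{-\alpha}$ with $0<\alpha<1/\Gamma$. When $\sigma=(\log n)^{-2}$, at most a power of $\log n$ individuals escape.

The effect does not depend on unbounded transmissibility. In these two examples, cap the stages at a value $K$ with $e^{\sigma K}\to R>1$. By (i), stage $K$ is not reached before $S/n\le1/R+o(1)$. So the capped epidemic infects at least a fraction $1-1/R-o(1)$.

\begin{theorem}[Slightly supercritical start]\label{thm:super}
Assume~\eqref{eq:A}, $m\sigma^{2/3}\to\infty$ and $\sigma k_0/\eta\to x\in[2,\infty)$. Let $s>0$ solve $xs+s^3/6=2/3$. Then $Z/(n\eta)\to2x+s^2$ in probability.
\end{theorem}

The last result does not assume~\eqref{eq:A}. It applies when $m=O(n^{1/3})$ and $n\sigma^2\to0$. Together with Theorem~\ref{thm:size}(ii), it locates the threshold for selection to matter at $\sigma\asymp n^{-1/2}$.

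\begin{prop}[Neutral regime]\label{prop:neutral}
If $k_0=0$ and $m\sigma^{2/3}\to0$, then the total variation distance between the law of the process~\eqref{eq:rates} and its law for $\sigma=0$ tends to zero.
\end{prop}

\section{Analysis of the rescaled process}\label{sec:analysis}

\subsection{Rescaling}

In this section and the next, the epidemic starts from an arbitrary state with $S_0$ susceptibles, and $L,\eta,T$ refer to $s=S_0$. We consider any sequence of parameters and initial states along which $L\to\infty$ and $\eta\to0$.

Speed up time by $T$. View an infective in stage $k$ as a particle of mass $\eta$ at $z=\eta^{-1}\log(e^{\sigma k}S_0/n)$. Let $\mu_t$ be the resulting measure, $I(t)$ its total mass and $X(t)$ the position of the rightmost particle. Put
\[
h(t)=\eta^{-1}\log\big(S_0/S(Tt)\big),\qquad H(t)=\int_0^th .
\]
Each particle jumps by $\pm\sqrt\eta/L$ at rate $T/2$ each, dies at rate $T$, and gives birth at rate $b=Te^{\eta(z-h)}$. A \emph{family} is the set of descendants of some of the particles present at a deterministic time.

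Fix $A\ge10$ and assume $X(0)\le A-1$. Let $\Theta$ be the minimum of $A$ and the first time at which $X$ or $h$ reaches $A$. Until $\Theta$, each birth increases $h$ by $(1+O(\eta))\kappa\eta^2$, where
\[
\kappa=(S_0\eta^3)^{-1}=L^{-2}e^{-2L/3}.
\]
Fix a smooth function $\zeta$ with $0\le\zeta'\le1$, equal to $z$ on $[-1,\infty)$ and constant on $(-\infty,-2]$. Note that $\zeta(z)\ge z$. Define
\[
U(t,p)=L^{-1}\log\langle\mu_t,e^{Lp\zeta}\rangle .
\]
For $t\le\Theta$, this is convex and $(A+1)$-Lipschitz in $p$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability at most $e^{-\epsilon L}$, for some $\epsilon>0$ and all large $L$. To prove this we may pass to subsequences. We write $Y\preceq Y'$ if $Y\le Y'+\delta$ w.o.p.\ for every $\delta>0$. When $Y,Y'$ depend on $t$ or $p$, the inequality is meant simultaneously for all values in the stated range with $t\le\Theta$.

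The lemmas below hold for large $L$ and small $\eta$, and may be started at any deterministic time. The functions in them may vary along the sequence, provided the stated bounds are uniform.

\subsection{Upper and lower bounds}

The next four lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item For fixed $s$, and for $t\ge s$ and $|p|\le A$,
\[
U(t,p)+p^3/6+H(t)\preceq U(s,p+t-s)+(p+t-s)^3/6+H(s).
\]
\item We have $h(t)=(1+O(\eta))\int_0^t\kappa L\langle\mu_s,e^{\eta(z-h)}\rangle\,\d s+M(t)$ with $|M|\preceq0$. In particular, $h(t)-h(s)\preceq0$ on any time interval on which $U(\cdot,0)\preceq u$ for a constant $u<2/3$.
\item For fixed $s<t$, given the past at time $s$, the probability that $\Theta>t$ and a given family is alive at time $t$ is at most $3A$ times its mass at time $s$.
\end{enumerate}
\end{lemma}

In the next lemma, $\mu$, $U$ and $X$ refer to a given family, which may be the whole population.

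\begin{lemma}[Barriers]\label{lem:bar}
\begin{enumerate}
\item Let $p,\alpha$ be adapted Lipschitz processes with $|p|,|p'|,|\alpha|,|\alpha'|\le B$. Let $\phi_t=\exp(L(p(t)\zeta-\alpha(t)))$ and
\[
Q=(1+p')\zeta+p^2/2-h-\alpha'.
\]
Suppose that $Q\le-\delta<0$ whenever $t<\Theta$, $z\le A$ and $\phi_t(z)<1$, and that $\phi_0\le1/2$ at all initial particles. Then, outside an event of probability at most $C(A,B)\langle\mu_0,\phi_0\rangle$, for all $t\le\Theta$ we have $\langle\mu_t,\phi_t\rangle<1$ and $\phi_t<1$ at all particles.
\item Let $p$ be deterministic and Lipschitz, with $1/B\le p\le B$ and $-1\le p'\le B$. Let $\alpha$ solve
\begin{equation}\label{eq:ode}
\alpha'=(1+p')\alpha/p+p^2/2-h,\qquad |\alpha(0)|\le B.
\end{equation}
If $U(0,p(0))$ and $p(0)\zeta(X(0))$ are at most $\alpha(0)+o(1)$, then $U(t,p(t))\preceq\alpha(t)$ and $p(t)X(t)\preceq\alpha(t)$.
\end{enumerate}
\end{lemma}

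The solution of~\eqref{eq:ode} decreases with $h$, so $h$ may be replaced by a lower bound. We will use two kinds of solutions:
\begin{itemize}
\item if $p'=-1$, then $\alpha+p^3/6+H$ is constant;
\item if $p'=1$ and $h$ is constant, then $\alpha=p^3/2+hp$ is a solution.
\end{itemize}

For the lower bounds, let $f$ be a deterministic path such that $|f|,|f'|\le B$ and $f'$ is $B$-Lipschitz. Set $\omega=L^{-2/3}$, so that $\eta\omega=\sigma^{2/3}$, and
\[
R_f(t)=\int_0^t\big(f-f'^2/2-h\big).
\]

\begin{lemma}[Tubes]\label{lem:tube}
\begin{enumerate}
\item There is $C_1=C_1(B)$ with the following property. For $y\in\mathbb R$ let
\[
\ell(t)=L^{1/3}\big(C_1t+|f'(t)|\big)-LR_f(t)-y.
\]
There is a function $0\le v(t,z)\le\eta\omega e^{\ell(t)}$, vanishing for $|z-f(t)|\ge\omega$, such that
\[
v(0,z)\ge\tfrac12\eta\omega\exp(-L^{1/3}|f'(0)|-y)\quad\text{for }|z-f(0)|\le\omega/2.
\]
Moreover, the product over all particles $\Pi_t=\prod_i(1-v(t,z_i))$ is a supermartingale up to $\Theta\wedge\inf\{t:\ell(t)>0\}$.
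\item Let $u\ge0$ and $\delta>0$. Suppose that the initial mass within distance $o(1)$ of $f(0)$ is at least $\max(e^{\sqrt L},e^{Lu-o(L)})$. Then, up to the first time at which $u+R_f(t)<\delta t$,
\[
L^{-1}\log\mu_t\big([f(t)-\delta,f(t)+\delta]\big)\succeq u+R_f(t).
\]
\end{enumerate}
\end{lemma}

The functional $R_f$ is concave in $f$. Hence, if $u+R_f\ge0$ and $u+R_{\bar f}(t)\ge ct$, the path $(1-\gamma)f+\gamma\bar f$ satisfies $u+R\ge c\gamma t$. We call this \emph{mixing $f$ with $\bar f$}. It provides the margin needed in (ii).

\begin{lemma}[The front is populated]\label{lem:front}
Let $I(0)\le e^L$ and $\gamma>0$, and let the deterministic time $t$ stay in a compact subset of $(0,A)$. Then w.o.p., if $\Theta>t$ and $X(t)-h(t)\ge1/3$, we have $\mu_t([X(t)-\gamma,X(t)])\ge2e^{\sqrt L}$.
\end{lemma}

\subsection{A single wave}

We now show that when the mass reaches $e^{2L/3}$ at position $g$, the depletion $h$ jumps to $2g$.

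\begin{lemma}\label{lem:wave}
Let $t_1,g>0$ with $t_1+1<A$ and $2g+1<A$. Suppose there is $C$ such that the following holds for every small $\delta>0$. W.o.p.\ $X<A$ up to time $\Theta\wedge(t_1+\delta)$; we have $h(t)\preceq0$ for $t\le t_1-\delta$; and for $|t-t_1|\le\delta$ and $|p|\le\delta$,
\begin{align}
U(t,p)+H(t)&\preceq 2/3+g(t-t_1+p)+C\delta^2,\label{eq:up}\\
U(t,0)+H(t)&\succeq 2/3+g(t-t_1)-C\delta^2.\label{eq:low}
\end{align}
Then there is $C'$ such that, for every small $\delta>0$, w.o.p.\ $\Theta>t_1+\delta$ and $|h(t_1+\delta)-2g|\le C'\delta$.
\end{lemma}

\begin{proof}
We work on $[t_1-\delta,\Theta\wedge(t_1+\delta)]$. All statements hold w.o.p., and $o(1)$ denotes terms whose absolute value is $\preceq0$.

Comparing~\eqref{eq:up} for $p=\pm\delta$ with~\eqref{eq:low} gives
\[
\langle\mu_t,e^{\pm L\delta(\zeta-g)}\rangle\le e^{(2C+1)L\delta^2}I(t).
\]
So all but a fraction $2e^{-L\delta^2}$ of the mass lies within distance $(2C+2)\delta$ of $g$.

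Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[g/2,\infty)$. Put
\[
Y=\kappa\langle\mu,\chi\rangle=(1-o(1))\kappa I,\qquad J(t)=\int_{t_1-\delta}^tLY .
\]
By Lemma~\ref{lem:mom}(ii), $J\le A+1$ and $h=J+o(1)$.

On the support of $\chi$ we have $b-T=L(z-h+o(1))$, and the motion of the particles contributes $O(\kappa I/L)$ to the drift of $Y$. This drift is therefore $LY(g-h+O(\delta))$. The jumps of $Y$ are at most $\kappa\eta$ and occur at rate at most $4TI/\eta$, so the bracket of its martingale part is at most $5\kappa J$. Stop when $J$ reaches $A+1$ or the concentration of the mass fails. Doob's inequality then shows that the martingale part is $o(1)$. Finally, $Y(t_1-\delta)=o(1)$ by~\eqref{eq:up}. Hence
\begin{equation}\label{eq:energy}
Y=gJ-J^2/2+O(\delta)J+o(1).
\end{equation}
Since $Y\ge0$, we get $J\le2g+O(\delta)$. So $h$ stays below $A$, and $\Theta>t_1+\delta$.

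By~\eqref{eq:energy}, $Y$ is bounded, so $U(t,0)\preceq2/3$. Then~\eqref{eq:low} gives $H(t_1+\delta/2)\succeq g\delta/2-C\delta^2$. As $h$ is nondecreasing and $H(t_1-\delta)\preceq0$, it follows that $J(t_1+\delta/2)\ge g/4$ for small $\delta$. If $C'$ is large, \eqref{eq:energy} shows that $J'=LY\ge cL\delta$, with $c>0$, as long as $g/4\le J\le2g-C'\delta/2$. So $J$ exceeds $2g-C'\delta/2$ before time $t_1+\delta$.
\end{proof}

\section{Regeneration}\label{sec:regen}

In this section $A=10$. Rescale a state using its own number of susceptibles, and call $\theta=\sqrt{2X}$ its \emph{clock}. We say that the state belongs to $\Ccal(\delta,\gamma)$ if
\[
\theta\in[0.89,0.95],\quad I\le e^{0.6L},\quad\langle\mu,e^{L\theta(z-X)}\rangle\le e^{\delta L},\quad\mu([X-\gamma,X])\ge e^{\sqrt L}.
\]
We write $\Ccal(\delta)=\Ccal(\delta,\delta)$.

To recognize such states, suppose that at a time $t<\Theta$, for some $\vartheta\in[0.895,0.945]$ and some small $\gamma>0$,
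\begin{equation}\label{eq:crit}
\begin{gathered}
I\le\tfrac12e^{0.6L},\qquad U(t,\vartheta)\le\vartheta^3/2+\vartheta h+\gamma,\qquad X\le\vartheta^2/2+h+\gamma,\\
\mu_t\big([\vartheta^2/2+h-\gamma,\infty)\big)\ge2e^{\sqrt L}.
\end{gathered}
\end{equation}
Then the state at time $t$ belongs to $\Ccal(O(\gamma))$ and has clock $\vartheta+O(\gamma)$. Indeed, passing to its own scales shifts positions by $h$ and multiplies $L$ and $\eta$ by $1+O(\eta/L)$, while $U$ is Lipschitz in $p$ and $\zeta\ge z$.

Next, start from $\Ccal(\delta,\gamma)$ with $\delta\le10^{-4}$. Then $U(0,\theta)\le\theta^3/2+\delta+o(1)$. For $t\le\theta$, Lemma~\ref{lem:mom}(i) and convexity in $p$ give
\[
U(t,0)\preceq U(0,t)+t^3/6\le0.6-(t/\theta)\big(0.6-2\theta^3/3-\delta\big)+o(1).
\]
Using also Lemma~\ref{lem:mom}(ii), and Lemma~\ref{lem:bar}(ii) with $p=\theta+t$, we obtain
\begin{equation}\label{eq:quiet}
U(t,0)\preceq0.6-t/50\ \text{ and }\ h(t)\preceq0\quad(t\le\theta),\qquad X(t)\preceq5\quad(t\le2).
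\end{equation}

\subsection{First step: crossing a wave}

Let $t_*=P+0.9=2.5208\ldots$

\begin{prop}\label{prop:cross}
Start from $\Ccal(o(1))$, and index time so that the initial time is the clock $\theta$. For every $\delta>0$, w.o.p.:
\begin{enumerate}
\item $\Theta>t_*$, $h(2-\delta)\le\delta$, and $|h-2|\le\delta$ on $[2+\delta,t_*]$;
\item the state at time $t_*$ belongs to $\Ccal(\delta)$, with clock within $\delta$ of $0.9$.
\end{enumerate}
\end{prop}

\begin{proof}
All integrals now start at $\theta$. Lemma~\ref{lem:bar}(ii) with $p(s)=s$ gives $U(s,s)\preceq s^3/2$. Apply Lemma~\ref{lem:mom}(i) from time $s=(t+p)/2$, using a finite net of values of $s$ and the Lipschitz property of $U$. For $2\theta\le t+p\le3$ and $|p|\le0.1$ we get
\begin{equation}\label{eq:cubic}
U(t,p)+p^3/6+H(t)\preceq(t+p)^3/12+H\big((t+p)/2\big).
\end{equation}
In particular $U(t,0)\preceq t^3/12$ for $t\in[2\theta,3]$, while~\eqref{eq:quiet} covers $t\le2\theta$. By Lemma~\ref{lem:mom}(ii), $h(t)\preceq0$ for $t\le2-\delta$. So the last term of~\eqref{eq:cubic} can be dropped, and~\eqref{eq:up} holds with $t_1=2$ and $g=1$.

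For~\eqref{eq:low}, let $f(t)=t^2/2$ for $t\le1$ and $f(t)=1-(2-t)^2/2$ afterwards. Then $R_f+H$ vanishes for $t\le1$, and afterwards
\[
R_f(t)+H(t)=2/3+(t-2)-(t-2)^3/3\ge0\qquad(1\le t\le3).
\]
Mix $f$ with the constant path $\theta^2/2$. Lemma~\ref{lem:tube}(ii) applies up to time $2+\delta$, because $h\preceq0$ before $2-\delta$, while in $[2-\delta,2+\delta]$ we have $H\preceq2A\delta$ and $R_f+H\ge1/2$. Letting the mixing weight tend to zero gives~\eqref{eq:low}.

By Lemma~\ref{lem:wave}, $h$ jumps to $2$ at time $2$. Then~\eqref{eq:cubic} gives $U(t,0)\preceq t^3/12-2(t-2)$ on $[2,t_*]$. This bound decreases strictly from $2/3$ to less than $0.3$. Lemma~\ref{lem:mom}(ii) and~\eqref{eq:quiet} now give (i).

For (ii) we verify~\eqref{eq:crit} with $\vartheta=0.9$. Put $p_\pm=2/P\pm P/4$, so that $p_+\approx1.639$ and $p_-\approx0.829$. The equation $P^4=48(2-P)^2$ and a direct computation give
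\begin{equation}\label{eq:ppm}
p_+-p_-=P/2,\qquad p_+^2-p_-^2=2,\qquad p_+^3-p_-^3=6(p_+-1).
\end{equation}
Let $t_b=2p_+-p_-\approx2.450$, and define
\[
\big(p(t),f(t)\big)=\begin{cases}
\big(t,\ t^2/2\big)&\theta\le t\le p_+,\\
\big(2p_+-t,\ p_+^2-(2p_+-t)^2/2\big)&p_+\le t\le t_b,\\
\big(t-P,\ 2+(t-P)^2/2\big)&t_b\le t\le t_*.
\end{cases}
\]
By~\eqref{eq:ppm}, both functions are continuous, and $f'=p$. In the following computations we replace $h$ by its limit $2\cdot\mathbf 1_{\{t>2\}}$. By (i), the errors are $\preceq0$, and near time $\theta$ they are at most an arbitrarily small multiple of $t-\theta$.

Solve~\eqref{eq:ode} with $\alpha(\theta)=\theta^3/2$. We get $\alpha(p_+)=p_+^3/2$, and then by~\eqref{eq:ppm}
\[
\alpha(t_b)=2p_+^3/3-p_-^3/6-2(t_b-2)=p_-^3/2+2p_-.
\]
So $\alpha=p^3/2+2p$ on $[t_b,t_*]$. Since $p(t_*)=0.9$, Lemma~\ref{lem:bar}(ii) gives the upper bounds on $U(t_*,0.9)$ and $X(t_*)$ in~\eqref{eq:crit}.

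The derivative of $R_f$ vanishes on the first and third intervals. On the second, it equals $p_+^2-p^2\ge0$ before time $2$ and $p_-^2-p^2\le0$ afterwards. Its integral over that interval is $\frac23(p_+^3-p_-^3)-4(p_+-1)=0$. Hence $R_f\ge0$ throughout. The path $\bar f(t)=\theta^2/2+0.8(t-\theta)$ satisfies
\[
R_{\bar f}(t)=(\theta^2/2-0.32)(t-\theta)+0.4(t-\theta)^2-2(t-2)_+ .
\]
This is decreasing on $[2,t_*]$, and $R_{\bar f}(t_*)\ge1.10-1.05>0$. So $R_{\bar f}(t)\ge c(t-\theta)$ on $[\theta,t_*]$ for some $c>0$. Mixing $f$ with $\bar f$ and applying Lemma~\ref{lem:tube}(ii) gives exponentially large mass arbitrarily close to $f(t_*)=2+0.9^2/2$.
\end{proof}

\subsection{Second step: removing the errors}

Let $r=0.04$ and $\delta_0=r^3$. In the next statement, the final accuracy $\delta$ does not depend on the initial error $\delta_1$.

\begin{prop}\label{prop:sharp}
Let $0<\delta_1\le\delta_0$. Start from $\Ccal(\delta_1,o(1))$ with clock within $\delta_1$ of $0.9$. For every $\delta>0$, w.o.p.\ $\Theta>r$, $h(r)\le\delta$, and the state at time $r$ belongs to $\Ccal(\delta)$, with clock within $4\delta_1$ of $0.94$.
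\end{prop}

\begin{proof}
The claims on $\Theta$, $h$ and the total mass follow from~\eqref{eq:quiet}. Fix a small $\gamma>0$. Split $(-\infty,X(0)]$ into $(-\infty,-1]$ and finitely many cells of length at most $\gamma$.

Along a subsequence, the clock converges to some $\theta_0$, and the mass of cell $j$ is $e^{Lu_j+o(L)}$ with $u_j\in[-\infty,0.6]$. By the pigeonhole principle we may also assume that each bounded cell has a limit point $z_j\le\theta_0^2/2$ within distance $o(1)$ of which there is mass $e^{Lu_j-o(L)}$. For the unbounded cell let $z_j=-1$. The definition of $\Ccal$ implies
\begin{equation}\label{eq:uj}
u_j\le\theta_0(\theta_0^2/2-z_j)+\delta_1\quad\text{for all }j.
\end{equation}

For $\theta\ge\theta_0$ put
\[
d_j=\theta^2/2-z_j,\qquad\rho_j=\min(\sqrt{d_j},r),\qquad\psi_j(\theta)=(\theta+2\rho_j)d_j-\tfrac23\rho_j^3 .
\]
Note that $\psi_j(\theta)\ge\theta d_j+\frac43\rho_j^3$. From now on, $\theta$ is the smallest number in $[\theta_0,\infty)$ such that $u_j\le\psi_j(\theta)$ for all $j$. By~\eqref{eq:uj}, $\theta\le\theta_0+2\delta_1$. We verify~\eqref{eq:crit} at time $r$, with $\vartheta=\theta+r$ and error $O(\gamma)$.

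For the upper bounds, apply Lemma~\ref{lem:bar}(ii) to the family issued from cell $j$, with
\[
p(t)=\theta+t+2(\rho_j-t)_+,\qquad\alpha(0)=p(0)(z_j+\gamma)+\psi_j(\theta).
\]
Since $\alpha(0)=(\theta+2\rho_j)\theta^2/2-\frac23\rho_j^3+O(\gamma)$, the solution with $h=0$ satisfies
\[
\alpha(\rho_j)=\alpha(0)+\frac{(\theta+2\rho_j)^3-(\theta+\rho_j)^3}6=\frac{(\theta+\rho_j)^3}2+O(\gamma).
\]
Hence $\alpha(r)=\vartheta^3/2+O(\gamma)$, while $p(r)=\vartheta$. Summing over the cells gives the required bounds on $U(r,\vartheta)$ and $X(r)$.

For the lower bound, suppose first that $\theta>\theta_0$. By minimality, $u_j=\psi_j(\theta)>0$ for some $j$. For this $j$ we have $d_j<r^2$, since otherwise $\psi_j(\theta)\ge\theta d_j+\frac43r^3>u_j$ by~\eqref{eq:uj}. Set $\rho=\sqrt{d_j}$ and $u=u_j=\theta\rho^2+\frac43\rho^3$. If instead $\theta=\theta_0$, set $\rho=u=0$. In both cases the path
\[
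f(t)=(\theta+t)^2/2-(\rho-t)_+^2
\]
starts at a point that carries the mass required in Lemma~\ref{lem:tube}(ii). With $y=(\rho-t)_+$, we have $f'^2/2-f=2y(\theta+\rho)+y^2$. This is nonnegative and its integral is $u$, so $u+R_f+H\ge0$. Mix $f$ with the constant path $f(0)\ge0.39$, with weight $\gamma$. Since $h\preceq0$, Lemma~\ref{lem:tube}(ii) gives exponentially large mass within $O(\gamma)$ of $f(r)=\vartheta^2/2$. As $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Cycles}

A \emph{cycle} started from a state with clock $\theta$ consists of a period of length $t_*-\theta$ followed by a period of length $r$. Each is measured in the scales of the state at its beginning. The \emph{height} of the cycle is the increase of $h$ over it.

\begin{prop}\label{prop:cycle}
There are $\delta_*,\epsilon_*>0$ such that the following holds if $L\ge1/\epsilon_*$ and $\eta\le\epsilon_*$. With probability at least $1-e^{-\epsilon_*L}$, a cycle started in $\Ccal(\delta_*)$ is \emph{successful}: it ends in $\Ccal(\delta_*)$, its height is in $[1,3]$, and all reproduction numbers stay below $e^{10\eta}$. Moreover, as $L\to\infty$ and $\eta\to0$:
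\begin{enumerate}
\item a cycle started in $\Ccal(\delta_*)$ ends in $\Ccal(o(1))$ with high probability;
\item for a cycle started in $\Ccal(o(1))$, the height tends to $2$ and the final clock tends to $0.94$ in probability, and all but $o(1)$ of the height is gained within time $o(1)$ of $2-\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
There are $\delta_*,\epsilon>0$ such that, for $L\ge1/\epsilon$ and $\eta\le\epsilon$, the conclusion of Proposition~\ref{prop:cross} with $\delta=\delta_0$ holds from every state of $\Ccal(\delta_*)$ with probability at least $1-e^{-\epsilon L}$. Otherwise, counterexamples for $\delta_*=\epsilon=1/j$ would form a sequence contradicting that proposition.

By Lemma~\ref{lem:front}, for every $\gamma>0$ the first period then ends in $\Ccal(\delta_0,\gamma)$ w.o.p. The same argument by contradiction applies to Proposition~\ref{prop:sharp}: for every $\delta>0$ there is $\gamma>0$ for which its conclusion holds w.o.p.\ from $\Ccal(\delta_0,\gamma)$. Taking $\delta=\delta_*$, which we may assume small, proves the first claim. Arbitrary $\delta$ gives (i). For (ii), use the two propositions with an arbitrarily small $\delta_1$ in place of $\delta_0$.
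\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Taking off}

Assume~\eqref{eq:A} and $k_0=0$. Then $I(0)=m\sigma^{2/3}L^{2/3}$, so for every $\epsilon>0$,
\[
I(0)e^{-\epsilon L}=o\big(\min(1,m\sigma^{2/3})\big).
\]
Call an event negligible if its probability is of this last order. Fix a small $\delta>0$. Outside a negligible event, the following three bounds hold up to time $0.9$.

First, apply Lemma~\ref{lem:bar}(i) with $p=t+\delta$ and $\alpha=(1+\delta)p^3/2$. Here $Q\le-\delta^3/2$ on $\{\phi<1\}$. We get $U(t,p)\le\alpha$ and $X\le\alpha/p\le0.45$.

Second, as long as $X\le0.45$, the process $e^{-Lt/2}I(t)$ is a supermartingale. So $I\le e^{L/2}$, by the maximal inequality.

Third, $h$ has drift at most $4\kappa LI$. Its mean, when it is stopped at the failure of one of the previous bounds, is at most $I(0)e^{-0.2L}$. So $h\le e^{-0.1L}$.

Let $\tau$ be the first time at which one of these bounds fails, or $0.9$ if none does. Let $f(0)=f'(0)=0$, with $f''=1/2$ on $[0,\delta]$ and $f''=1$ afterwards. Then $f-f'^2/2=(t\wedge\delta)^2/8$, $|f'|\le t$, and $f(0.9)=0.9^2/2+O(\delta)$. In Lemma~\ref{lem:tube}(i) we have, for $t\le\tau$,
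\[
\ell(t)\le(C_1+1)L^{1/3}t-L(t\wedge\delta)^3/24+1-y.
\]
For an absolute constant $y$ and large $L$, this is negative on $[0,0.9]$. Therefore
\[
\E(1-\Pi_\tau)\ge1-\Pi_0\ge1-\exp(-cm\sigma^{2/3}),\qquad c=e^{-y}/2 .
\]

Suppose that no bound fails and that the mass within $\omega$ of $f(0.9)$ at time $0.9$ is less than $2e^{\sqrt L}$. Then $1-\Pi_\tau\le\sum_iv(0.9,z_i)\le e^{-\epsilon L}$, where $\epsilon=\epsilon(\delta)>0$. Moreover $1-\Pi_\tau=0$ unless the population is alive, which by Lemma~\ref{lem:mom}(iii) has probability at most $3AI(0)$. This case thus contributes $o(\min(1,m\sigma^{2/3}))$ to the expectation.

It follows that, with probability at least $(1-o(1))(1-\exp(-cm\sigma^{2/3}))$, the three bounds hold and~\eqref{eq:crit} is satisfied at time $0.9$, with $\vartheta=0.9$ and $\gamma=O(\delta)$. Let $\delta$ tend to zero slowly with $n$, and call this event $E_n$. On $E_n$, the state at time $0.9T$ belongs to $\Ccal(o(1))$, its clock is $0.9+o(1)$, and $h(0.9)=o(1)$.

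\subsection{Proof of Theorems~\ref{thm:waves} and~\ref{thm:size}}

Condition on $E_n$, and run consecutive cycles from time $0.9T$, using the strong Markov property. As long as $S/n$ is bounded below, the scales are $1+o(1)$ times the initial ones.

By Proposition~\ref{prop:cycle}, the first cycle has a wave of height $2+o(1)$ at time $(2+o(1))T$. It ends at time $(P+0.94+o(1))T$, in $\Ccal(o(1))$ and with clock $0.94+o(1)$. Each of any fixed number of later cycles lasts $(P+o(1))T$, and has its wave at time $(2-0.94+o(1))T$ after its start. This proves Theorem~\ref{thm:waves}.

A successful cycle increases $\log(n/S)$ by at least $\sigma^{2/3}$. Put $\Gamma=3+2/\epsilon_*$, and consider the cycles that start with $S\ge\sigma^{1-\Gamma}$. Each fails with conditional probability at most $\sigma^{3(\Gamma-3)\epsilon_*/2}=\sigma^3$. At most $1+\sigma^{-2/3}\log n=O(\sigma^{-5/3})$ of them can be successful. So with high probability none fails. Since $\eta(S)\le\eta(n)$, this proves Theorem~\ref{thm:size}(i).

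For (ii), run $N=\lceil e^{\epsilon_*L/2}\rceil$ cycles, stopping earlier if $S\le n/2$. With high probability all of them are successful. Then either $Z\ge n/2$, or
\[
Z\ge\tfrac12n\sigma^{2/3}N\ge\tfrac12n^{2/3}(n\sigma^2)^{1/3+3\epsilon_*/4}.
\]

For (iii), consider the first $K/\eta$ cycles, with $K$ fixed. By the proof of (i), with high probability they are all successful, and then $S/n\ge e^{-3K-1}$. Their durations, in units of $T$, and their heights are bounded. By Proposition~\ref{prop:cycle}(i) and (ii), every cycle after the first has duration $(P+o(1))T$ and increases $\log(n/S)$ by $(2+o(1))\eta$, outside an event whose probability tends to zero uniformly over the cycles. By Markov's inequality, the exceptional cycles form a vanishing fraction. Hence $\log(n/S(Tt/\eta))\to2t/P$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:super}}

Let $A=4x+10$, $\theta=\sqrt{2x}$, $F(t)=xt+t^3/6$ and $g=F'(s)=x+s^2/2$. Note that $s\le1/3$. Lemmas~\ref{lem:mom}(i) and~\ref{lem:bar}(ii) give
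\[
U(t,p)+p^3/6+H(t)\preceq F(t+p),\qquad X(t)\preceq(\theta+t)^2/2 .
\]
Hence $h(t)\preceq0$ for $t\le s-\delta$, and~\eqref{eq:up} holds with $t_1=s$.

Apply Lemma~\ref{lem:tube}(i) with $y=0$ to the constant path at the initial position. Since $\Pi_0\le\exp(-m\sigma^{2/3}/2)\to0$, with high probability $\sum_iv(t,z_i)\ge1/2$ at time $t=L^{-0.4}$. The mass within $o(1)$ of $x$ then exceeds $e^{\sqrt L}$. We condition on this event, which does not affect overwhelming probabilities. The path $f(t)=g-(s-t)^2/2$ starts at $x$, and
\[
R_f(t)+H(t)=2/3+g(t-s)-(t-s)^3/3 .
\]
This has derivative at least $1$ on $[0,2s]$. So Lemma~\ref{lem:tube}(ii), applied from time $L^{-0.4}$, gives~\eqref{eq:low}.

By Lemma~\ref{lem:wave}, $h$ jumps to $2g$ at time $s$. Thus $U(t,0)\preceq F(t)-2g(t-s)$ on $[s,\theta]$. This bound is strictly decreasing, because $F'\le2x<2g$ there. So $h(\theta)\to2g$, and $\Theta>\theta$ w.o.p. Since $2g\ge\theta^2$, the value of the bound at $\theta$ is at most $\theta^2(s-\theta/3)<0$. The mass is therefore exponentially small shortly before time $\theta$. By Lemma~\ref{lem:mom}(iii), the epidemic is over by time $\theta$ with high probability. Hence $Z=(2g+o(1))n\eta$. \qed

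\subsection{Proof of Proposition~\ref{prop:neutral}}

We use the Hellinger process, as in~\cite[Chapter~V]{JS}. Let $\P_0$ be the law for $\sigma=0$, let $\Lambda$ be the likelihood ratio process with respect to $\P_0$, and let
\[
D(t)=\frac12\int_0^t\sum_k(e^{\sigma k/2}-1)^2a_kS/n .
\]
Under $\P_0$, the process $\sqrt\Lambda e^D$ is a local martingale. It is bounded in $L^2$ up to the time $\tau$ at which $D$ reaches $\epsilon$. So $\E_0\sqrt{\Lambda_\tau}\ge e^{-\epsilon}$, and the total variation distance is at most $\sqrt{2\epsilon}+\P_0(D(\infty)\ge\epsilon)$.

Under $\P_0$, the infectives are dominated by a critical branching random walk. It survives beyond time $Km$ with probability at most $1/K$. If $W$ is the rate one simple random walk, then
\[
\E(e^{\sigma W_t/2}-1)^2\le e^{t(\cosh\sigma-1)}-1=O(\sigma^2t)\qquad(t\le Km).
\]
Thus $\E_0D(Km)=O(K^2m^3\sigma^2)\to0$, and $D(\infty)\to0$ in probability. \qed

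\section{A conjecture on the number of waves}\label{sec:conj}

When $\sigma$ is close to $n^{-1/2}$, Theorem~\ref{thm:size}(ii) is only a lower bound, and we have not determined when the waves stop. Theorem~\ref{thm:super} suggests a mechanism. With a probability that is a negative power of $n\sigma^2$, a lineage runs far ahead of the front. It then causes a wave that overshoots enough to end the epidemic.

\begin{conjecture*}
There is $c_*\in(0,\infty)$ such that, if $\sigma=n^{-\alpha}$ with $0<\alpha<1/2$, then conditionally on $E_n$,
\[
\frac{\log Z}{\log n}\longrightarrow\min\Big(1,\ \tfrac23+(1-2\alpha)\big(\tfrac13+c_*\big)\Big)\quad\text{in probability.}
\]
\end{conjecture*}

We prove the lower bound with $\varepsilon$ in place of $c_*$, but no matching upper bound. We have also not tried to optimize the condition $x\ge2$ in Theorem~\ref{thm:super}.

\appendix
\section{Proof of Lemmas~\ref{lem:mom}--\ref{lem:front}}\label{app}

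Let $\Delta$ be the generator of the motion of a particle. Let $v(t,z)\in[0,1]$ be adapted and Lipschitz in $t$. As in McKean~\cite{McK}, the product $\Pi_t=\prod_i(1-v(t,z_i))$ over a family has drift
\[
-\sum_i\Ncal v(t,z_i)\prod_{j\ne i}(1-v(t,z_j)),\qquad\Ncal v=\partial_tv+\Delta v+bv(1-v)-Tv .
\]
So $\Pi$ is a submartingale while $\Ncal v\le0$, and a supermartingale while $\Ncal v\ge0$.

Put $\bar b=Te^{\eta(\zeta-h)}\ge b$. Before $\Theta$ we have $\bar b-T=L(\zeta-h+o(1))$ for $z\le A$. Let $\phi$ and $Q$ be as in Lemma~\ref{lem:bar}(i). A jump changes $Lp\zeta$ by at most $|p|\sqrt\eta$, and the two possible changes sum to $O(\eta/L)$. Hence $\Delta\phi\le L(p^2/2+o(1))\phi$, and
\begin{equation}\label{eq:gen}
(\partial_t+\Delta+\bar b-T)\phi\le L(Q+o(1))\phi .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:mom}}

For (i), fix $\tau$ and $\delta>0$. Take $p=\tau-t$ and $\alpha=\delta t-p^3/6-H$. Then $Q=-\delta$, so by~\eqref{eq:gen} the process $\langle\mu_t,\phi_t\rangle$ is a supermartingale up to $\Theta$. With probability at least $1-e^{-\delta L}$, it never exceeds $e^{\delta L}$ times its value at time $s$. Use a finite net of values of $\tau$ and the Lipschitz property of $U$.

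For (ii), the integral term is the compensator of $h$. The jumps of $h$ are at most $2\kappa\eta^2$, so $\E M(\Theta)^2\le2\kappa\eta^2(A+1)$. Doob's inequality concludes.

For (iii), before $\Theta$ the family is dominated by a linear birth and death process with rates $T+2AL$ and $T$. One individual has descendants after time $t-s$ with probability at most $2AL/(T(1-e^{-2AL(t-s)}))\le3A\eta$. \qed

\subsection{Proof of Lemma~\ref{lem:bar}}

For (i) we use a supersolution that blows up at the barrier, a device familiar from superprocesses~\cite{Isc}. Let $G(y)=y/(1-y)^2$ and $K\ge\max(1,32B^2)$. Put $v=\min(1,K\eta G(\phi))$ where $\phi<1$, and $v=1$ elsewhere.

At a point where $v<1$ we have $1-\phi\ge4B\sqrt\eta$. The values of $\phi$ at the two neighboring sites differ from $\phi$ by at most $2B\sqrt\eta\,\phi\le(1-\phi)/2$. Since $G''(y)\le6/(1-y)^4$, Taylor's formula gives
\[
\Delta G(\phi)\le G'(\phi)\Delta\phi+CLG(\phi)^2 .
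\]
Moreover $0\le yG'(y)-G(y)\le2G(y)^2$ and $(\partial_t+\Delta)\phi\le CL\phi$. With~\eqref{eq:gen} and $Q\le-\delta$, we obtain
\[
(\partial_t+\Delta+\bar b-T)G(\phi)\le CLG(\phi)^2,
\]
where $C$ depends only on $A$ and $B$. As $b\le\bar b$ and $\eta\bar b\ge L/2$,
\[
\Ncal v\le K\eta\,(C-K/2)LG(\phi)^2\le0\qquad\text{if }K\ge2C .
\]

So $1-\Pi$ is a supermartingale, up to $\Theta$ and the first time at which $\Pi=0$. Its initial value is at most $4K\langle\mu_0,\phi_0\rangle$. If a particle has $\phi_t\ge1$, or if $\langle\mu_t,\phi_t\rangle\ge1$, then $\Pi_t\le e^{-1}$. The maximal inequality gives (i).

For (ii), add $\delta$ to $\alpha(0)$ and to the right-hand side of~\eqref{eq:ode}. This changes $\alpha$ by $O(\delta)$. On $\{\phi<1\}$ we have $\zeta<\alpha/p$, and so $Q\le-\delta$ because $1+p'\ge0$. Now apply (i). \qed

\subsection{Proof of Lemma~\ref{lem:tube}}

Let $\chi(\xi)=(1-\xi^2)_+^2$. Define $q$ by $\sinh(q\sqrt\eta)=\sqrt\eta f'$, so that $|q|\le|f'|$ and $|q'|\le B$. With $\xi=(z-f(t))/\omega$, put
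\[
v=\chi(\xi)V,\qquad V=\eta\omega\exp\big(Lq(t)(z-f(t))-LR_f(t)+C_1L^{1/3}t-y\big).
\]
The stated bounds on $v$ are immediate.

A jump changes $\xi$ by $\pm e$, where $e=\sqrt\eta L^{-1/3}$. The function $\chi$ is convex on each side of $[-1/\sqrt3,1/\sqrt3]$, and it is smooth and bounded below on $[-3/4,3/4]$. Hence $\chi(\xi\pm e)\ge\chi\pm e\chi'-Ce^2\chi$ for all $\xi$. It follows that
\[
\Delta v\ge\big(T(\cosh(q\sqrt\eta)-1)-CL^{1/3}\big)v+Vf'\chi'/\omega .
\]
The last term cancels the derivative of $\chi(\xi)$ in $\partial_tv$.

The choice of $q$ maximizes $qf'-(\cosh(q\sqrt\eta)-1)/\eta$, and this maximum is at most $f'^2/2$. On the support of $v$ we have $b-T\ge L(f-h)-L^{1/3}$ and $L|q'(z-f)|\le BL^{1/3}$. While $\ell\le0$, we also have $bv\le2T\eta\omega=2L^{1/3}$. Adding up, the terms of order $L$ are compensated by $-LR_f'$, and
\[
\Ncal v\ge(C_1-C(B))L^{1/3}v .
\]
This proves (i), with $C_1=C(B)$.

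For (ii), shift $f$ by $o(1)$, which changes $R_f(t)$ by $o(1)t$. By the pigeonhole principle, we may then assume that the mass within $\omega/2$ of $f(0)$ is at least $e^{Lu'}$, where $u'=\max(L^{-1/2}/2,\,u-o(1))$. Up to the stopping time in the statement, $u'+R_f(t)\ge L^{-1/2}/2$. This is clear if $u=0$. If $u>0$, it follows from $|R_f(t)|\le Ct$ for small $t$, and from the margin $\delta t$ otherwise.

Take $y=Lu'-L^{0.4}$. Then $\ell<0$ up to that time, and $\sum_iv(0,z_i)\ge L^2$, so $\Pi_0\le e^{-L^2}$. By the maximal inequality, w.o.p.\ $\Pi_t\le1/2$ throughout, and hence $\sum_iv(t,z_i)\ge1/2$. The mass in the tube is then at least $e^{-\ell(t)}\ge\exp(L(u'+R_f(t))-2L^{0.4})$. \qed

\subsection{Proof of Lemma~\ref{lem:front}}

We first consider a process $N$ that jumps down at rate $TN$ and up at rate $\beta N$, where $\beta$ is adapted and $T+L/4\le\beta\le T+2AL$. We claim that for fixed $s<t$, uniformly in $N_s$,
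\begin{equation}\label{eq:dich}
\text{w.o.p., either }N_t=0\text{ or }\eta N_t\ge2e^{\sqrt L}.
\end{equation}

For constant $v$, the drift of $(1-v)^N$ is $-N(1-v)^{N-1}v(\beta-T-\beta v)$. The last factor is at least $L/9$ for $v\le\eta/8$, and it is negative for $v=3A\eta$. Let
\[
\Phi(N)=(1-\eta/8)^N-(1-3A\eta)^N\le3A\eta N(1-\eta/8)^{N-1}.
\]
Then $\Phi(N)$ has drift at most $-cL\Phi(N)$, with $c=c(A)>0$. So $\E\Phi(N_{s'})$ is exponentially small at time $s'=(s+t)/2$.

Condition on time $s'$. As in Lemma~\ref{lem:mom}(iii), $\P(N_t>0)\le3A\eta N_{s'}$. Next, with $v(u)=\frac\eta8e^{-L(u-s')/9}$, the process $(1-v(u))^{N_u}$ is a supermartingale. This gives $\P(\eta N_t<2e^{\sqrt L})\le2(1-\eta/8)^{N_{s'}}$. The smaller of these two bounds is at most $C\Phi(N_{s'})$, because $\Phi(N)\ge(1-\eta/8)^N(1-e^{-\eta N})$. This proves~\eqref{eq:dich}.

We now prove the lemma, with $3\gamma$ in place of $\gamma$ and with $\gamma<1/36$. By Lemma~\ref{lem:mom}(i), there is $B$ such that w.o.p.\ $I\le e^{BL}$ up to $\Theta$. Let $p=\pm(B+2)/\gamma$, and choose $s<t$ with $t-s$ fixed and $(p^2/2+A+1)(t-s)\le1$.

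Split the population at time $s$ into finitely many families: one for $(-\infty,0)$, and one for each interval of a partition of $[0,A]$ into intervals of length at most $\gamma$. Let $x$ be the right endpoint of such an interval if $p>0$, and its left endpoint if $p<0$. Apply Lemma~\ref{lem:bar}(i) with
\[
\alpha(u)=px+B+1+(p^2/2+A+1)(u-s),
\]
for which $Q\le-1$. We find that w.o.p.\ each family stays within $\gamma$ of its interval until time $t\wedge\Theta$.

For each family, let $N$ count its particles until $\Theta$, or until one of them has $z-h\le1/4$. Afterwards, continue $N$ with $\beta=T+L$. Then~\eqref{eq:dich} applies to $N$. On the event in the lemma, the family of the rightmost particle at time $t$ has stayed within $3\gamma$ of $X(t)$. Its particles have therefore always had $z-h\ge1/3-3\gamma>1/4$. This family is not empty, so by~\eqref{eq:dich} its mass is at least $2e^{\sqrt L}$. \qed

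\end{document}
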